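\documentclass[12pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\Rep}{\textnormal{Rep}}
\newcommand{\SP}{\textnormal{SP}}
\newcommand{\Sq}{\textnormal{Sq}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cm}{\mathfrak{c}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corl}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\normalsize\bf THE COMMUTATOR MAP OF $E(2,G)$ NEED NOT SPLIT AFTER LOOPING}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $G$ be a compact Lie group and $E(2,G)$ the homotopy fiber of the map from its classifying space for commutativity to $BG$. Antol\'{\i}n-Camarena, Gritschacher and Villarreal raised the question of whether the commutator map $E(2,G)\to B[G,G]$ has a homotopy section after looping. We answer it in the negative: there is no section, even at the prime $2$, when $G$ is connected and has a simple factor of type $A_2$. Moreover, $SU(3)$ is not a homotopy retract of $\Omega E(2,SU(3))$ by any pair of maps.

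On the other hand, for every compact connected Lie group we construct a section after inverting the order of the Weyl group.
\end{abstract}

\section{Introduction}

Let $G$ be a compact Lie group and $G'=[G,G]$ its commutator subgroup. The spaces of commuting tuples $\Hom(\Z^k,G)$ form a simplicial subspace of the nerve of $G$. Its realization $B(2,G)$ was introduced by A. Adem, F. Cohen and E. Torres Giese in \cite{ACT}, together with the homotopy fiber $E(2,G)$ of the inclusion $B(2,G)\to BG$. They proved that $\Omega B(2,G)\simeq G\times\Omega E(2,G)$ for connected $G$. The homotopy type of the second factor is known in very few cases.

In \cite{AGV}, O. Antol\'{\i}n-Camarena, S. Gritschacher and B. Villarreal constructed a \emph{commutator map}
\[\cm\colon E(2,G)\to BG'\]
and used it to prove that $E(2,G)$ is contractible only when $G$ is abelian. In \cite[Section 5]{AGV} they raised the following problem: does $\Omega\cm\colon\Omega E(2,G)\to G'$ have a section up to homotopy, so that $G'$ splits off from $\Omega E(2,G)$?

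The evidence was in favor. It is shown in \cite{AGV} that there is a section for $G=SU(2)$, and that $\cm$ is always surjective on fundamental groups. B. Villarreal proved in \cite{V2} that $\pi_1(G')$ is a direct summand of $\pi_2(E(2,G))$. For the stable group $SU$, S. Gritschacher showed in \cite{Gr} that $BSU$ is a factor of $E(2,SU)$ even before looping. Nevertheless, the answer is no.

\begin{theorem}\label{T1}
Let $G$ be a compact connected Lie group whose Lie algebra contains $\mathfrak{su}(3)$ as an ideal. Then $\Omega\cm$ has no homotopy section, even after localization at $2$.
\end{theorem}

This applies to $SU(3)$, $U(3)$ and $PU(3)$. For $SU(3)$ we also rule out two weaker forms of the splitting, and we show that $2$ is the only prime at fault.

\begin{theorem}\label{T2}
Let $G=SU(3)$.
\begin{enumerate}
\item The map of spectra $\Sigma^\infty\Omega\cm$ has no section at the prime $2$.
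\item At the prime $2$, the space $G$ is not a homotopy retract of $\Omega E(2,G)$. In particular there is no homotopy equivalence $\Omega E(2,G)\simeq G\times Y$ for any space $Y$.
\item After inverting $2$, the map $\Omega\cm$ has a homotopy section.
\end{enumerate}
\end{theorem}

We use two results of B. Villarreal in \cite{V}. There the groups $\Z^k$ are viewed as a cosimplicial group, and the varieties $\Hom(\Z^k,G)$ are triangulated compatibly with the degeneracies and with conjugation. This allows one to study both $B(2,G)$ and its orbit space one simplicial degree at a time. It is also shown there that each $1$-cocycle of the cosimplicial group, which in our case is an integer $m$, defines a principal $G$-bundle over $B(2,G)$.

We use all of these bundles at once. Their second Chern classes depend quadratically on $m$, and the quadratic term is pulled back from the orbit space. For $U(3)$ the orbit space is the third symmetric product of $\mathbb{CP}^\infty$, where the class in question has square zero mod $2$. This forces a relation in the cohomology of the loop space that fails in the cohomology of $SU(3)$.

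In the last section we show that the expected splitting does hold away from a small set of primes. The section for $SU(2)$ in \cite{AGV} is built on the first skeleton of a simplicial model of $E(2,G)$, and this is impossible in higher rank (Proposition \ref{skeleton}). We use a different construction. A subscript $R$ denotes localization with respect to a subring $R\subset\Q$.

\begin{theorem}\label{T3}
Let $G$ be a compact connected Lie group with Weyl group $W$, and let $R=\Z[1/|W|]$. Then $\Omega\cm_R$ has a homotopy section. Hence, if $F$ is the homotopy fiber of $\cm_R$, there are homotopy equivalences
\[\Omega E(2,G)_R\simeq G'_R\times\Omega F\qquad\text{and}\qquad\Omega B(2,G)_R\simeq G_R\times G'_R\times\Omega F.\]
\end{theorem}

We do not classify the groups for which an integral section exists. For instance, the case of $SU(n)$ with $n\geq4$ is left open.

\section{An Obstruction to Homotopy Sections}

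From now on $G$ is a compact connected Lie group, with maximal torus $T$ and Weyl group $W$. We work with compactly generated spaces and identify $G$ with $\Omega BG$ in the usual way. The cohomology suspension $H^k(Y)\to H^{k-1}(\Omega Y)$ is denoted by $\sigma$.

\subsection{Commuting Tuples, 1-cocycles and the Commutator Map}

Let $S_1(\Z^k,G)\subset\Hom(\Z^k,G)$ be the subspace of degenerate simplices, that is, of tuples with some entry equal to $1$. It is a real subvariety, and by \cite[Section 2.5]{V} it is a subcomplex for some triangulation of $\Hom(\Z^k,G)$. Thus the skeleta of
\[B(2,G)=|\Hom(\Z^\bullet,G)|\]
are included in one another by cofibrations, with quotients
\begin{equation}\label{quotients}
\Sigma^k\big(\Hom(\Z^k,G)/S_1(\Z^k,G)\big),\qquad k\geq1.
\end{equation}

The $1$-cocycles of the cosimplicial group $\Z^\bullet$ are the integers. By \cite[Section 3.1]{V} they give the following maps.

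\begin{defi}
For $m\in\Z$, let $i_m\colon B(2,G)\to BG$ be the realization of the simplicial map $(g_1,\dots,g_k)\mapsto(g_1^m,\dots,g_k^m)$. If $f$ is a map into $\Omega B(2,G)$, or into a localization of it, we write $f_m=\Omega i_m\circ f$.
\end{defi}

The maps $i_m$ are natural in $G$, and there is a homotopy fiber sequence
\[E(2,G)\xrightarrow{\ \pi\ }B(2,G)\xrightarrow{\ i_1\ }BG.\]
The first skeleton of $B(2,G)$ is $\Sigma G$. Its inclusion is adjoint to a map $e\colon G\to\Omega B(2,G)$, and $e_m$ is the $m$-th power map of $G$. In particular $e$ is a section of $\Omega i_1$. Since $\Sigma G$ is simply connected, so is $B(2,G)$, and hence so is $E(2,G)$. We can therefore localize the fiber sequence.

The $k$-simplices of $E(2,G)$ are the tuples $(g_0,\dots,g_k)$ that lie in one coset of an abelian subgroup. The commutator map sends such a tuple to $([g_0,g_1],\dots,[g_{k-1},g_k])$. All we need about it is the following, which is proved in \cite[Sections 3 and 4]{AGV}.

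\begin{prop}\label{agv}
The map $\cm$ is natural in $G$, and its composite with $BG'\to BG$ is homotopic to $i_{-1}\circ\pi$. For $G=SU(2)$, the map $\Omega\cm$ has a homotopy section.
\end{prop}

We also recall a connectivity statement, for which see \cite{AG}.

\begin{lemma}\label{conn}
The space $B(2,SU(3))$ is $3$-connected.
\end{lemma}
\begin{proof}
The group $SU(3)$ is $2$-connected. The spaces $\Hom(\Z^k,SU(3))$ are connected, and they are simply connected by \cite{GPS}. So each quotient (\ref{quotients}) has no reduced homology in degrees $\leq3$. The claim follows from the Hurewicz theorem.
\end{proof}

\subsection{Characteristic Classes of the 1-cocycles}

Let $W$ act on $T$ by conjugation and on $G/T$ by $nT\cdot gT=gn^{-1}T$. The maps
\[G/T\times T^k\to\Hom(\Z^k,G),\qquad(gT,t_1,\dots,t_k)\mapsto(gt_1g^{-1},\dots,gt_kg^{-1})\]
are simplicial and $W$-invariant. They realize to a $W$-invariant map
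\[\kappa\colon G/T\times BT\to B(2,G).\]
The next result is due to T. Baird \cite{Ba}.

\begin{prop}\label{baird}
For each $k\geq0$, the induced map from $G/T\times_WT^k$ to the component of the trivial homomorphism in $\Hom(\Z^k,G)$ is an isomorphism in homology with coefficients in any field whose characteristic does not divide $|W|$.
\end{prop}

When $G$ is $U(n)$ or $SU(n)$, the spaces $\Hom(\Z^k,G)$ are connected. Induction over the skeleta then gives the isomorphism of \cite{ACT,AG},
\begin{equation}\label{rational}
\kappa^*\colon H^*(B(2,G);\Q)\xrightarrow{\ \cong\ }H^*(G/T\times BT;\Q)^W.
\end{equation}

For any $G$, choose a basis of the characters of $T$. Let $x=(x_1,\dots,x_r)$ and $y=(y_1,\dots,y_r)$ be the first Chern classes of the corresponding line bundles over $G/T$ and over $BT$. We regard a class $h\in H^*(BG;\Q)$ as a $W$-invariant polynomial. Note that $h(x)=0$ when $h$ is homogeneous of positive degree.

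\begin{lemma}\label{roots}
For every $h\in H^*(BG;\Q)$ and $m\in\Z$ we have $(i_m\kappa)^*h=h(x+my)$.
\end{lemma}
\begin{proof}
Use the model $EG=|G^{\bullet+1}|$, with the diagonal right action and the projection to $BG$ given by $(g_0,\dots,g_k)\mapsto(g_0g_1^{-1},\dots,g_{k-1}g_k^{-1})$. Use the same model for $ET$. The map
\[G\times ET\to EG,\qquad(g,(t_0,\dots,t_k))\mapsto(gt_0^m,\dots,gt_k^m)\]
covers $i_m\kappa$. It is equivariant with respect to the homomorphism $T\times T\to G$ given by $(s,t)\mapsto st^m$. So $i_m\kappa$ classifies the bundle obtained from $G\times ET\to G/T\times BT$ by extending the structure group along this homomorphism.
\end{proof}

\subsection{Geometric Realization of $\Rep(\Z^\bullet,U(n))$}

Let $X=BS^1\simeq\mathbb{CP}^\infty$, and let $\SP^nX$ denote its $n$-th symmetric product. A tuple of commuting unitary matrices is determined up to conjugacy by its joint eigenvalues, so that
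\[\Rep(\Z^k,U(n)):=\Hom(\Z^k,U(n))/U(n)\cong\SP^n((S^1)^k)\]
(see \cite{ACG}). This identification is simplicial. Realization commutes with finite products and with orbit spaces, so we obtain the orbit map
\[\rho\colon B(2,U(n))\to\SP^nX.\]
The composite $\rho\kappa$ is the projection onto $BT=X^n$ followed by the quotient map. We use the same letter $\rho$ for the restriction to $B(2,SU(n))$.

We need three classical facts about symmetric products.

$\bullet$ $\SP^\infty X\simeq\prod_{j\geq1}K(\Z,2j)$, by the Dold--Thom theorem \cite{DT}.

$\bullet$ The map $H_*(\SP^nX;\Z)\to H_*(\SP^\infty X;\Z)$ is split injective. This is due to N. Steenrod \cite{St}; see also \cite{Do}.

$\bullet$ The map $H^*(\SP^nX;\Q)\to H^*(X^n;\Q)$ is injective.

\noindent Represent the $j$-th power of the generator of $H^2(X;\Z)$ by a based map from $X$ to a topological abelian group $K(\Z,2j)$. Its additive extension is a class $s_j\in H^{2j}(\SP^\infty X;\Z)$ whose pullback to $X^n$ is $y_1^j+\dots+y_n^j$. Define
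\[u=s_1^2-s_2\in H^4(\SP^\infty X;\Z).\]
We keep these names for the restrictions to $\SP^nX$. If $\mathrm{e}_j$ denotes the $j$-th elementary symmetric polynomial, then $u$ pulls back to $2\mathrm{e}_2(y)$.

\begin{prop}\label{quadratic}
For all $m\in\Z$, the following holds in $H^4(B(2,U(n));\Q)$:
\[i_m^*c_2=m\,i_1^*c_2+\frac{m(m-1)}{2}\,\rho^*u.\]
Moreover, $i_1^*c_2+i_{-1}^*c_2=\rho^*u$ in $H^4(B(2,SU(3));\Z)$.
\end{prop}
\begin{proof}
By Lemma \ref{roots} and the equality $\mathrm{e}_2(x)=0$,
\[\kappa^*i_m^*c_2=\mathrm{e}_2(x+my)=m\sum_{i\neq j}x_iy_j+m^2\mathrm{e}_2(y).\]
Since $\kappa^*\rho^*u=2\mathrm{e}_2(y)$, the first formula follows from (\ref{rational}). Now take $m=-1$ and restrict to $SU(3)$. By Lemma \ref{conn} the group $H^4(B(2,SU(3));\Z)$ is torsion free, so the resulting equality holds integrally.
\end{proof}

\subsection{A Relation in the Cohomology of $\Omega\SP^3X$}

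In this subsection cohomology has coefficients in $\F_2$ unless others are indicated.

\begin{lemma}\label{relation}
There is a class $r\in H^8(\SP^\infty X,\SP^3X)$ that maps to $u^2\in H^8(\SP^\infty X)$ and satisfies $\Sq^2r=0$.
\end{lemma}
\begin{proof}
In degrees $\leq7$, the integral homology of each $K(\Z,2j)$ is concentrated in even degrees, and the only torsion is $H_6(K(\Z,4);\Z)=\Z/2$. By the K\"unneth formula $H_7(\SP^\infty X;\Z)=0$. Hence $H_7(\SP^3X;\Z)=0$, and $H^8(\SP^3X;\Z)$ is torsion free.

By Newton's identities, the class
\[s_1^4-6s_1^2s_2+3s_2^2+8s_1s_3-6s_4\]
pulls back to $24\,\mathrm{e}_4(y)$ on $X^n$. This vanishes for $n=3$, so the class is zero in $H^8(\SP^3X;\Z)$. Its reduction mod $2$ is $s_1^4+s_2^2=u^2$. Therefore $u^2$ lifts to a relative class $r$.

The restriction $H^*(\SP^\infty X)\to H^*(\SP^3X)$ is surjective, so the relative cohomology injects into $H^*(\SP^\infty X)$. The image of $\Sq^2r$ there is $\Sq^2(u^2)=(\Sq^1u)^2$, which is zero because $u$ is an integral class.
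\end{proof}

The square of $u$ also vanishes on any suspension, for a different reason. We now describe the relative class which that reason provides. Let $C_0$ be the mapping cone of the evaluation $\Sigma\Omega K(\Z,4)\to K(\Z,4)$, and let $\iota_4$ and $\iota=\sigma\iota_4$ be the fundamental classes. For a map $\Sigma A\to Y$ with mapping cone $C$, we write $\delta\colon\widetilde H^{k-2}(A)\to H^k(C)$ for the coboundary. It commutes with Steenrod squares.

\begin{lemma}\label{cone}
There is a class $r_0\in H^8(C_0)$ that maps to $\iota_4^2$ and satisfies $\Sq^2r_0=\delta(\iota\cdot\Sq^2\iota)$.
\end{lemma}
\begin{proof}
Let $A$ be a topological abelian group of type $K(\Z,3)$. The evaluation map is equivalent to the inclusion $\Sigma A\subset BA$ of the first stage of the bar construction. The next filtration quotient is $\Sigma^2A\wedge A$, and the later ones are $11$-connected. Thus
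\[\widetilde H^k(C_0)\cong\widetilde H^{k-2}(A\wedge A)\qquad\text{for }k\leq10,\]
and under this isomorphism $\delta$ is the reduced coproduct of $H^*(A)$.

The only nonzero class in degree $8$ is $r_0=\iota\otimes\iota$. It maps to $\iota_4^2$, because $\iota_4^2$ is nonzero and vanishes on $\Sigma A$. Since $\Sq^1\iota=0$, we have
\[\Sq^2r_0=\Sq^2\iota\otimes\iota+\iota\otimes\Sq^2\iota.\]
Both $\iota$ and $\Sq^2\iota$ are primitive, so this is the reduced coproduct of $\iota\cdot\Sq^2\iota$.
\end{proof}

\begin{prop}\label{hit}
Let $v=\sigma u\in H^3(\Omega\SP^3X)$. There are classes $a\in H^6(\Omega\SP^3X)$ and $b\in H^5(\Omega\SP^3X)$ such that
\[v\cdot\Sq^2v=\Sq^2a+\Sq^3b.\]
\end{prop}
\begin{proof}
Let $C$ be the mapping cone of the composite $\Sigma\Omega\SP^3X\to\SP^3X\subset\SP^\infty X$. The evaluation map gives a map $\alpha\colon C\to\SP^\infty X/\SP^3X$. By naturality of the evaluation, $u\colon\SP^\infty X\to K(\Z,4)$ gives a map $\beta\colon C\to C_0$.

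The classes $\alpha^*r$ and $\beta^*r_0$ both restrict to $u^2$ on $\SP^\infty X$. Hence $\alpha^*r+\beta^*r_0=\delta a$ for some $a\in H^6(\Omega\SP^3X)$. Applying $\Sq^2$ and using Lemmas \ref{relation} and \ref{cone}, we get
\[\delta(v\cdot\Sq^2v)=\delta(\Sq^2a).\]
By exactness, $v\cdot\Sq^2v+\Sq^2a$ is the cohomology suspension of the restriction of a class in $H^9(\SP^\infty X)$. By Serre's computation of the cohomology of $K(\Z,n)$ \cite{Se}, this group is spanned by $\iota_2\cdot\Sq^3\iota_4$ and $\Sq^3\iota_6$, where $\iota_{2j}$ is the fundamental class of the factor $K(\Z,2j)$. The suspension kills products and commutes with $\Sq^3$, and the result follows.
\end{proof}

Recall that $H^*(SU(3);\Z)$ is the exterior algebra on $z_3=\sigma c_2$ and $z_5=\sigma c_3$, and that $\Sq^2z_3=z_5$ mod $2$. Since $H^6(SU(3))=H^7(SU(3))=0$ and $\Sq^3=\Sq^1\Sq^2$, we have
\begin{equation}\label{nothit}
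z_3\cdot\Sq^2z_3\neq0\qquad\text{and}\qquad\Sq^2H^6(SU(3))+\Sq^3H^5(SU(3))=0.
\end{equation}
The space $\SP^3X$ is simply connected, so localizing it at $2$ does not change the mod $2$ cohomology of its loop space. Proposition \ref{hit} and (\ref{nothit}) now give the obstruction.

\begin{corl}\label{obstruction}
Every map $f\colon SU(3)\to\Omega(\SP^3X)_{(2)}$ satisfies $f^*v=0$ in $H^3(SU(3);\F_2)$.
\end{corl}

\begin{remark}
The comparison of $r$ with $r_0$ amounts to evaluating the unstable secondary operation associated with the Adem relation $\Sq^2\Sq^4+\Sq^5\Sq^1=\Sq^6$. Operations of this kind were used by E. Brown and F. Peterson to detect Whitehead products \cite{BP}.
\end{remark}

\subsection{Groups with a Factor of Type $A_2$}

Commuting elements of $PU(3)$ need not have commuting lifts to $SU(3)$. The $1$-cocycle $m=3$ gets around this.

\begin{lemma}\label{cube}
There is a map $\lambda\colon B(2,PU(3))\to B(2,SU(3))$ such that, for every $m$, the composite of $i_m\lambda$ with $BSU(3)\to BPU(3)$ is $i_{3m}$.
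\end{lemma}
\begin{proof}
For $g\in PU(3)$ with a lift $\tilde g\in SU(3)$, the element $\tilde g^3$ does not depend on the lift, and it is a continuous function of $g$. If $g$ and $g'$ commute, then the commutator $\omega$ of their lifts is central. So $\tilde g^3$ and $\tilde g'^3$ commute, and
\[(\tilde g\tilde g')^3=\omega^{\pm3}\tilde g^3\tilde g'^3=\tilde g^3\tilde g'^3.\]
Therefore $(g_1,\dots,g_k)\mapsto(\tilde g_1^3,\dots,\tilde g_k^3)$ is a simplicial map. Let $\lambda$ be its realization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Localize all spaces at $2$, and suppose that $s$ is a homotopy section of $\Omega\cm$. The ideal $\mathfrak{su}(3)$ integrates to a homomorphism $SU(3)\to G'$, and the adjoint action on this ideal gives a homomorphism $G\to PU(3)$. The resulting map $SU(3)\to PU(3)$ is the standard covering. Consider the composite
\[f\colon SU(3)\to G'\xrightarrow{\ s\ }\Omega E(2,G)\xrightarrow{\Omega\pi}\Omega B(2,G)\to\Omega B(2,PU(3)).\]
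Use the covering to identify $\pi_3(PU(3))$ with $\pi_3(SU(3))$, and let $d(m)\in\Z_{(2)}$ be the degree of $f_m$ on $\pi_3$. Since $i_1\pi$ is null-homotopic, $d(1)=0$. By Proposition \ref{agv}, $d(-1)=1$.

The adjoint representation $PU(3)\to U(8)$ is nonzero on $\pi_3$. So the first formula of Proposition \ref{quadratic}, with $n=8$, shows that $d(m)$ is a rational linear combination of $m$ and $m(m-1)/2$. The two known values give $d(m)=m(m-1)/2$.

By Lemma \ref{cube}, the self-map $(\Omega\lambda\circ f)_m$ of $SU(3)$ has degree $d(3m)$ on $\pi_3$. The second formula of Proposition \ref{quadratic} then gives
\[(\Omega\rho\circ\Omega\lambda\circ f)^*v=\big(d(3)+d(-3)\big)z_3=9z_3.\]
This is nonzero mod $2$, which contradicts Corollary \ref{obstruction}.
\end{proof}

\begin{proof}[Proof of parts 1 and 2 of Theorem \ref{T2}]
Let $G=SU(3)$ and $E=E(2,G)$. Propositions \ref{agv} and \ref{quadratic} give $\cm^*c_2=(\rho\pi)^*u$, and hence
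\begin{equation}\label{pullback}
(\Omega\cm)^*z_3=(\Omega(\rho\pi))^*v.
\end{equation}
By Proposition \ref{hit}, the class $(\Omega\cm)^*(z_3\cdot\Sq^2z_3)$ lies in $\Sq^2H^6(\Omega E;\F_2)+\Sq^3H^5(\Omega E;\F_2)$. A $2$-local section of $\Sigma^\infty\Omega\cm$ would give a left inverse of $(\Omega\cm)^*$ that commutes with Steenrod squares. This contradicts (\ref{nothit}), and proves part 1.

For part 2, note that the reflection representation of $W=\Sigma_3$ is absolutely irreducible. So by (\ref{rational}) the space $H^4(B(2,G);\Q)$ is two dimensional, with basis $\sum x_iy_i$ and $\sum y_i^2$. By Lemma \ref{conn} the group $\pi_4(B(2,G))\cong\pi_4(E)\oplus\pi_4(BG)$ has rank $2$, and so $\pi_4(E)$ has rank $1$. The inclusion $SU(2)\subset G$ is an isomorphism on $\pi_3$. Thus, by Proposition \ref{agv}, the map $\cm$ is surjective on $\pi_4$, and it induces an isomorphism
\[\pi_4(E)/\text{torsion}\cong\pi_4(BG).\]
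Suppose that $j\colon G_{(2)}\to\Omega E_{(2)}$ has a left homotopy inverse. Then $j$ sends a generator of $\pi_3(G_{(2)})$ to a generator of $\pi_4(E_{(2)})$ modulo torsion. Hence $\Omega\cm\circ j$ is an isomorphism on $\pi_3$. By (\ref{pullback}), the map $\Omega(\rho\pi)\circ j$ pulls $v$ back to $z_3$ mod $2$, which contradicts Corollary \ref{obstruction}.
\end{proof}

\section{Homotopy Decompositions of $\Omega E(2,G)$}

\subsection{Sections on the First Skeleton}

Taking commutators defines a map $\bar c\colon G^2/\Hom(\Z^2,G)\to G'$. In \cite{AGV}, its suspension is identified with the restriction of $\cm$ to the first skeleton of a model of $E(2,G)$, and the section for $SU(2)$ comes from a section of $\Sigma\bar c$. We first observe that this method goes no further among connected groups.

\begin{prop}\label{skeleton}
If $\Sigma\bar c$ has a homotopy section, then $G'$ is trivial or isomorphic to $SU(2)$.
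\end{prop}
\begin{proof}
Write $D=\Hom(\Z^2,G)$. Suppose that $G'$ has rank at least $2$. Then there are primitive classes $z,z'\in H^*(G';\Q)$ with $zz'\neq0$. The class $z$ extends to a primitive class of $G$, so its pullback under the commutator $G^2\to G'$ is zero. Thus $\bar c^*z\in H^*(G^2,D;\Q)$ maps to zero in $H^*(G^2;\Q)$, and so $\bar c^*(zz')=0$. But a section makes $\bar c^*$ injective. Hence $G'$ has rank at most $1$.

Since $D$ contains $G\vee G$, the group $H_1(G^2,D;\Z)$ embeds in $H_0(D;\Z)$ and is torsion free. A section makes $H_1(G';\Z)$ a summand of this group, which excludes $SO(3)$.
\end{proof}

\subsection{Sections Away from the Order of the Weyl Group}

To produce maps into $\Omega E(2,G)$ it is enough to produce maps into $\Omega B(2,G)$.

\begin{lemma}\label{lift}
Let $G$ be semisimple and $R\subset\Q$ a subring. For any based map $f\colon A\to\Omega B(2,G)_R$ from a CW complex, the product $f_{-1}\cdot f_1\colon A\to G_R$ lifts through $\Omega\cm_R$ up to homotopy.
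\end{lemma}
\begin{proof}
Let $g=f\cdot(e_R\circ f_1)^{-1}$, where product and inverse are those of loops. Each $\Omega i_m$ is a loop map, and $e_m$ is the $m$-th power map. So $g_1$ is null-homotopic and $g_{-1}\simeq f_{-1}\cdot f_1$. Thus $g$ lifts to $\Omega E(2,G)_R$, and the claim follows from Proposition \ref{agv}, since $G'=G$.
\end{proof}

For $f=e$ the product in the lemma is trivial, because the effect of $e_m$ on primitive classes is linear in $m$. The next result provides a map for which the dependence on $m$ is not linear.

\begin{prop}\label{shear}
Let $w=|W|$ and $R=\Z[1/w]$. There is a based map $f\colon G\to\Omega B(2,G)_R$ such that
\[f_m^*(\sigma h)=\frac{m(1-m)^{d-1}}{w}\,\sigma h\]
for all $m\in\Z$, $d\geq2$ and $h\in H^{2d}(BG;\Q)$.
\end{prop}
\begin{proof}
Let $Y=G/T\times_WBT$, and let $Y_1=G/T\times_W\Sigma T$ be its first simplicial skeleton. Since $W$ acts freely on $G/T$, we identify the cohomology of $Y$ and of $Y_1$, with coefficients in $R$ or $\Q$, with the $W$-invariants in the cohomology of $G/T\times BT$ and of $G/T\times\Sigma T$. The map $\kappa$ descends to $Y$ and restricts to a map $\kappa_1\colon Y_1\to\Sigma G$. By Proposition \ref{baird} with $k=0$ and $k=1$, the map $\kappa_1$ is an $R$-homology equivalence.

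The space $BT$ is a topological abelian group on which $W$ acts by automorphisms. Choose a classifying map $\xi_0\colon G/T\to BT$ for the bundle $G\to G/T$. If $\gamma\in W$ is represented by $n$, the map $g\mapsto gn^{-1}$ covers the action of $\gamma$ on $G/T$ and twists the $T$-action by $\gamma$. Hence $\xi_0\gamma\simeq\gamma\xi_0$. It follows that
\[\xi\colon G/T\to BT,\qquad\xi(z)=\prod_{\gamma\in W}\gamma^{-1}\xi_0(\gamma z)\]
is a strictly $W$-equivariant map with $\xi^*y=wx$. So we can define two self-maps of $Y$ by
\[\tau[z,b]=[z,\,b\,\xi(z)^{-1}]\qquad\text{and}\qquad\varphi[z,b]=[z,\,b^w].\]
Their lifts to $G/T\times BT$ fix $x$ and satisfy $\tau^*y=y-wx$ and $\varphi^*y=wy$. In particular $\varphi$ is an $R$-homology equivalence.

The space $B(2,G)_R$ is simply connected and $R$-local. By obstruction theory, every map into it factors up to homotopy through any $R$-homology equivalence out of its source. So we can choose first a map $\kappa'$ and then a based map $\hat f$ such that
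\begin{align*}
\kappa'&\colon Y\to B(2,G)_R,&\kappa'\varphi&\simeq\kappa,\\
\hat f&\colon\Sigma G\to B(2,G)_R,&\hat f\kappa_1&\simeq(\kappa'\tau)|_{Y_1}.
\end{align*}
Let $f$ be the adjoint of $\hat f$.

By Lemma \ref{roots} and the injectivity of $\varphi^*$, we have $(i_m\kappa')^*h=h(x+\frac mwy)$. Therefore
\[(i_m\kappa'\tau)^*h=h\Big((1-m)x+\frac mw\,y\Big).\]
On $G/T\times\Sigma T$ all products $y_iy_j$ vanish, and $h(x)=0$. As $h$ is homogeneous of degree $d$, we obtain
\[\kappa_1^*(i_m\hat f)^*h=\frac{m(1-m)^{d-1}}{w}\sum_j\frac{\partial h}{\partial x_j}(x)\,y_j.\]
In the same way, Lemma \ref{roots} with $m=1$ gives
\[\kappa_1^*(h|_{\Sigma G})=\sum_j\frac{\partial h}{\partial x_j}(x)\,y_j.\]
The map $\kappa_1^*$ is injective, and $h|_{\Sigma G}$ corresponds to $\sigma h$ under the suspension isomorphism. The formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The group $G'$ is semisimple and has the same Weyl group as $G$. The inclusion induces a map $E(2,G')\to E(2,G)$ over $BG'$. So to construct the section we may assume that $G$ is semisimple and nontrivial. Then $w=|W|$ is even.

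Let $f$ be as in Proposition \ref{shear}, and put $\psi=f_{-1}\cdot f_1\colon G\to G_R$. The ring $H^*(G;\Q)$ is an exterior algebra on primitive classes $\sigma h$, where $h$ runs over a set of basic invariants of $W$. Their degrees $d$ are at least $2$, and
\[\psi^*(\sigma h)=f_{-1}^*(\sigma h)+f_1^*(\sigma h)=-\frac{2^{d-1}}{w}\,\sigma h.\]
Thus all eigenvalues of $\psi^*$ on $H^*(G;\Q)$ are units of $R$.

By Proposition \ref{baird}, each $H^k(G;R)$ embeds in $H^k(G/T\times T;R)$, so it is a finitely generated free $R$-module. On this module $\psi^*$ has unit determinant, and so it is an isomorphism. Since $G_R$ is a simple space, $\psi_R\colon G_R\to G_R$ is a homotopy equivalence. By Lemma \ref{lift} there is a map $s\colon G_R\to\Omega E(2,G)_R$ with $\Omega\cm_R\circ s\simeq\psi_R$. Then $s\circ\psi_R^{-1}$ is a homotopy section.

Now let $G$ be any compact connected Lie group. Multiplying the section of $\Omega\cm_R$ by the inclusion of the fiber gives $G'_R\times\Omega F\simeq\Omega E(2,G)_R$. The section $e$ of $\Omega i_1$ gives the second equivalence in the same way.
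\end{proof}

\subsection{The Group $SU(3)$ at Odd Primes}

For $G=SU(3)$, Theorem \ref{T3} gives a section after inverting $6$. A direct argument shows that the prime $3$ can be kept.

\begin{proof}[Proof of part 3 of Theorem \ref{T2}]
We have already seen that $\Omega\cm$ is surjective on $\pi_3$. Choose $\mu\colon S^3\to\Omega E(2,G)$ such that $z_3$ takes the value $1$ on $\Omega\cm\circ\mu$.

Let $x_i$ and $y_i$, for $i=1,2,3$, be the classes given by the diagonal entries of $T$, so that $\sum x_i=\sum y_i=0$. Lemma \ref{roots} gives
\[\kappa^*(i_1^*c_3+i_{-1}^*c_3)=\mathrm{e}_3(x+y)+\mathrm{e}_3(x-y)=2(x_1y_2y_3+x_2y_1y_3+x_3y_1y_2).\]
The classes $x_1,x_2$ form a basis of $H^2(G/T;\Z)$, and $H^*(BT;\Z)=\Z[y_1,y_2]$. In the resulting basis, the coefficient of $x_1y_2^2$ in the class above is $-2$. So there is a class $\zeta\in H_6(B(2,G);\Z)$ on which $i_1^*c_3+i_{-1}^*c_3$ takes the value $2$.

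For a $3$-connected space, J. H. C. Whitehead's exact sequence \cite{Wh} reads $\pi_6\to H_6\to\pi_4\otimes\Z/2$. By Lemma \ref{conn}, the class $2\zeta$ is therefore spherical. Applying Lemma \ref{lift} to the adjoint of a map that represents it, we obtain $\nu\colon S^5\to\Omega E(2,G)$ such that $z_5$ takes the value $\pm4$ on $\Omega\cm\circ\nu$. The composite
\[S^3\times S^5\xrightarrow{\ \mu\cdot\nu\ }\Omega E(2,G)\xrightarrow{\ \Omega\cm\ }G\]
is then an isomorphism in cohomology with coefficients in $\Z[1/2]$. It becomes a homotopy equivalence after inverting $2$, and this gives the section.
\end{proof}

\end{document}
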